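# A short proof of the Skalski–Viselter theorems on generating functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skalski and Viselter proved that the generating functional of a symmetric convolution semigroup on a locally compact quantum group has a dense \*-subalgebra in its domain. They also proved a reconstruction theorem in the converse direction. We give short proofs of both theorems at full strength, starting from the basic Kustermans–Vaes theory. The first follows from convexity and a sum-of-squares identity. The second comes down to one computation in a Stinespring dilation. We use no Haagerup $L^p$-spaces, no theory of noncommutative Dirichlet forms and no representation theorem for multipliers.

## 1. Introduction

### Notation

Let $\mathbb G$ be a locally compact quantum group with left Haar weight $\varphi$. Put
$$M=L^\infty(\mathbb G),\qquad N=L^\infty(\widehat{\mathbb G}),\qquad H=L^2(\mathbb G),\qquad B=C_0^{\mathrm u}(\mathbb G).$$
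Let $\Lambda:\mathfrak n\to H$ be the GNS map of $\varphi$, with modular operator $\nabla$ and modular conjugation $J$. Inner products are linear on the right.

Write $\epsilon$, $R$ and $(\tau_t)$ for the counit, unitary antipode and scaling group of $B$. Let $B^\#$ be the unitisation of $B$, equal to $B$ if $B$ is unital. Both $B^*$ and $N_*$ are algebras under convolution $\star$. For a functional $\omega$, put $\bar\omega(x)=\overline{\omega(x^*)}$.

Let $u:N_*\to B$ be the universal Fourier transform, recalled in Section 2. Put
$$a_\omega=\tau_{i/4}(u(\omega)),\qquad P=\{a_\omega:\omega\in N_*^+\}.$$
The cone $P$ is called $\mathscr D_+$ in [SV2]. For $\zeta\in H$, write $a_\zeta$ for $a_\omega$ with $\omega=\langle\zeta,\cdot\,\zeta\rangle$. Since $N$ acts standardly on $H$, every element of $P$ has this form.

A *symmetric semigroup* is a family $(\mu_t)_{t\ge0}$ of $R$-invariant positive contractive functionals on $B$ such that $\mu_0=\epsilon$, $\mu_{s+t}=\mu_s\star\mu_t$, and $\mu_t\to\epsilon$ weak\* as $t\downarrow0$. Its *generating functional* is
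$$\gamma(x)=\lim_{t\downarrow0}\frac{\mu_t(x)-\epsilon(x)}t,$$
with maximal domain $D(\gamma)$.

For $x\in\mathfrak n$ with $\Lambda(x)\in D(\nabla^{1/4})$, put $j(x)=\nabla^{1/4}\Lambda(x)$. This covers all $x\in\mathfrak n\cap\mathfrak n^*$. The GNS space of $\mathrm{Tr}\otimes\varphi$ on $M_n(M)$ is $M_n(H)$, and the GNS map and modular operator act entrywise. Let
$$C_n=\overline{\{j(x):x\in M_n(\mathfrak n),\ 0\le x\le1\}}\subseteq M_n(H),$$
and let $p_n$ be the nearest-point projection onto $C_n$. This is the closed convex set of Goldstein and Lindsay [GL] used in [SV2], written in the GNS space as in [Wi, §3].

### The theorems

**Theorem A** ([SV2, Theorem 2.8], stated there for states). *Let $\gamma$ be the generating functional of a symmetric semigroup. Then $\operatorname{span}(P\cap D(\gamma))$ and $\operatorname{span}(\overline P\cap D(\gamma))$ are $R$-invariant dense \*-subalgebras of $B$.*

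**Theorem B** ([SV2, Theorems 4.4 and 4.5]). *Let $\mathcal A\subseteq B^\#$ be an $R$-invariant subspace containing $1$. Let $\gamma:\mathcal A\to\mathbb C$ be linear and $R$-invariant, with $\gamma(1)=0$ and $\gamma(x)\ge0$ for all positive $x\in\mathcal A\cap\ker\epsilon$. Put*
$$D=\{\zeta\in H:a_\zeta\in\mathcal A\},\qquad Q(\zeta)=-\gamma(a_\zeta)\quad(\zeta\in D),$$
*and $Q(\zeta)=\sum_{i,j}Q(\zeta_{ij})$ for $\zeta\in M_n(D)$. Assume:*

- **(I)** *$\mathcal A=\operatorname{span}((P\cap\mathcal A)\cup\{1\})$.*
- **(II)** *$D$ is a dense subspace of $H$.*
- **(III)** *If $a_k,a\in P\cap\mathcal A$ and $a_k\to a$ in norm, then $-\gamma(a)\le\liminf_k(-\gamma(a_k))$.*
- **(IV)** *For all $n$ and $\zeta\in M_n(D)$ there is a sequence $\eta^k\in M_n(D)$ with $\eta^k\to p_n\zeta$ and $\liminf_kQ(\eta^k)\le Q(\zeta)$.*

*Then there is a symmetric semigroup whose generating functional $\gamma'$ extends $\gamma|_{\mathcal A\cap B}$. Suppose that (III) is strengthened to:*

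- **(III.a)** *If $a_k\in P\cap\mathcal A$, $a_k\to a\in P$ in norm and $\liminf_k(-\gamma(a_k))<\infty$, then $a\in\mathcal A$ and $-\gamma(a)\le\liminf_k(-\gamma(a_k))$.*

*Then there is exactly one such semigroup with $P\cap D(\gamma')=P\cap\mathcal A$.*

### Previous proofs

For compact quantum groups, reconstruction is due to Schürmann [Sc]. For general $\mathbb G$, Lindsay and Skalski [LS] showed that generating functionals are densely defined and determine their semigroups.

The only previous proofs of Theorems A and B that I know are those in [SV2]. Both invoke the main theorem of [SV1], the correspondence between symmetric semigroups and invariant completely Dirichlet forms. For Theorem B, that correspondence contains the difficulty. It has two stages.

1. From a form to normal completely positive maps on $M$. This uses the theory of [GL] in Haagerup $L^p$-spaces, with one of its main theorems reproved in the appendix of [SV1].
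2. From these maps to functionals on $B$. This is Daws's theorem [Da]. Its proof extends each map to $\mathcal B(H)$, following Junge, Neufang and Ruan [JNR], and constructs a unitary corepresentation from a dilation of the extension.

### What is new

The contribution is the proofs. Theorem A is proved without forms or generators. The convexity of $t\mapsto\mu_t(a)$ for $a\in\overline P$ gives density, and together with one algebraic identity it gives closure under products.

For Theorem B, the two stages above are replaced by a short Hilbert-space argument and a direct proof of the following statement. Operators on $H$ act entrywise on $M_n(H)$.

**Proposition C.** *Let $T\in N$ satisfy $TC_n\subseteq C_n$ for all $n$. Then there is a positive contractive $\mu\in B^*$ with $\omega(T)=\mu(a_\omega)$ for all $\omega\in N_*$.*

Here $T$ need not be self-adjoint. Compactness lets us assume that $T$ is analytic for the scaling group. We can then write down a completely positive map on $C_0(\mathbb G)$ explicitly, and positivity of $\mu$ becomes the inequality $ZVV^*Z^*\le ZZ^*$ for a contraction $V$. The map is never extended to $M$ or to $\mathcal B(H)$.

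Several ingredients are borrowed. The three-lines estimate for $a_\omega$, the use of monotone difference quotients and the form $Q$ come from [SV1, SV2]. The resolvent argument in Section 5 is the standard one of Brezis [Br] and Ouhabaz [Ou]. Steps 3 and 4 of Section 4 reprove the case of Daws's theorem that we need, by a quantum version of the classical argument for Herz–Schur multipliers [DH, Proposition 4.2]. Everything we use from these sources is proved below.

## 2. The Fourier transform

We use standard modular theory [Ta] and the following foundational facts from [KV1, KV2, Ku].

**(F1) Regular representation.** The left regular representation of $\widehat{\mathbb G}$ is a unitary multiplier $Y$ of $C_0(\widehat{\mathbb G})\otimes C_0(\mathbb G)$ with $(\widehat\Delta\otimes\mathrm{id})(Y)=Y_{13}Y_{23}$. Put $v(\omega)=(\omega\otimes\mathrm{id})(Y)$, and let $u(\omega)$ be the same slice of the half-universal lift of $Y$. The maps $v:N_*\to C_0(\mathbb G)$ and $u:N_*\to B$ are injective contractive homomorphisms with dense range. The adjoint $\lambda:B^*\to N$ of $u$ satisfies $\lambda(\epsilon)=1$ and $\lambda(\mu\star\nu)=\lambda(\nu)\lambda(\mu)$.

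**(F2) Antipode.** The scaling group of $N$ is $\alpha_t=\operatorname{Ad}\nabla^{it}$, and $\widehat\Delta\alpha_t=(\alpha_t\otimes\alpha_t)\widehat\Delta$. The antipode of $N$ is the antimultiplicative map $\kappa=\widehat R\alpha_{-i/2}$. Unitary antipodes commute with scaling groups, and
$$\tau_t(u(\omega))=u(\omega\circ\alpha_{-t}),\qquad R(u(\omega))=u(\omega\circ\widehat R).$$

**(F3) Universality.** Let $L^1_\sharp$ be the set of $\omega\in N_*$ for which $\bar\omega\circ\kappa$ extends to some $\omega^\sharp\in N_*$. It is a Banach \*-algebra with norm $\max(\|\omega\|,\|\omega^\sharp\|)$. On it, $u$ and $v$ are \*-homomorphisms, and $u$ identifies $B$ with its enveloping C\*-algebra.

**(F4) Plancherel theorem.** Let $\widehat\Lambda$ be the GNS map of the dual Haar weight. Let $\mathcal I$ be the set of $\omega\in N_*$ for which there is $\xi(\omega)\in H$ with
$$\omega(y^*)=\langle\widehat\Lambda(y),\xi(\omega)\rangle\qquad(y\in D(\widehat\Lambda)).$$
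For $\omega\in\mathcal I$ we have $v(\omega)\in\mathfrak n$ and $\Lambda(v(\omega))=\xi(\omega)$. The set $\mathcal I^\sharp=\{\omega\in\mathcal I\cap L^1_\sharp:\omega^\sharp\in\mathcal I\}$ is a \*-algebra and is dense in $N_*$ [KV2, Proposition 2.6].

Call an element of $N$ or $N_*$ *entire* if its orbit under $\alpha$ extends to an entire function. The Gaussian averages
$$x_k=\frac k{\sqrt\pi}\int_{\mathbb R}e^{-k^2t^2}\alpha_t(x)\,dt$$
of $x\in N$ are entire and converge weak\* to $x$. The analogous averages of $\omega\in N_*$ are entire and converge in norm. Entire functionals belong to $L^1_\sharp$, and averaging commutes with $\sharp$.

**Lemma.** *The map $\omega\mapsto a_\omega$ is a well-defined contractive homomorphism $N_*\to B$ with dense range, and*
$$(a_{\bar\omega})^*=R(a_\omega)=a_{\omega\circ\widehat R}.\tag{1}$$
*Its adjoint $\mu\mapsto T_\mu$, defined by $\omega(T_\mu)=\mu(a_\omega)$, is injective and satisfies*
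$$T_\mu=\alpha_{-i/4}(\lambda(\mu)),\qquad T_\epsilon=1,\qquad T_{\mu\star\nu}=T_\nu T_\mu.$$
*If $\mu$ is hermitian, then $T_\mu^*=T_{\mu\circ R}$.*

*Proof.* For entire $\omega$, (F2) and (F3) give
$$\tau_z(u(\omega))=u(\omega\circ\alpha_{-z}),\qquad u(\bar\omega)^*=R\tau_{i/2}(u(\omega)).$$
Thus $\|\tau_z(u(\omega))\|\le\|\omega\|$ on both edges of the strip $0\le\operatorname{Im}z\le\frac12$. By the three lines theorem, this holds throughout the strip. Applying $\tau_{-i/4}$ to the second identity and using (F2) gives (1). By density, the analytic extension to the strip, the bound and (1) pass to every $\omega\in N_*$.

The range of $\omega\mapsto a_\omega$ contains $u(\omega)$ for all entire $\omega$. So it is dense, and the adjoint is injective. Continuing $\omega(\alpha_{-t}\lambda(\mu))=\mu(\tau_tu(\omega))$ to $t=i/4$ gives the formula for $T_\mu$. Since $\tau_{i/4}$ and $\alpha_{-i/4}$ are multiplicative on their domains, (F1) gives both product rules and $T_\epsilon=1$. Finally, for hermitian $\mu$, (1) gives $\omega(T_\mu^*)=\overline{\mu(a_{\bar\omega})}=\mu(R(a_\omega))$. ∎

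In particular, $P$ and $\overline P$ are closed under products, adjoints and $R$. For $\omega\ge0$ we have $\|a_\omega\|\le\omega(1)=\epsilon(a_\omega)$, so
$$\|a\|=\epsilon(a)\qquad(a\in\overline P).\tag{2}$$
If $(\mu_t)$ is a symmetric semigroup, then $(T_{\mu_t})$ is a semigroup of self-adjoint contractions. It is weakly continuous at $0$, and therefore strongly continuous.

## 3. Proof of Theorem A

Write $T_t=T_{\mu_t}$. For $\zeta\in H$, the continuous real function $f_\zeta(t)=\mu_t(a_\zeta)=\langle\zeta,T_t\zeta\rangle$ satisfies
$$f_\zeta(s)+f_\zeta(t)-2f_\zeta\big(\tfrac{s+t}2\big)=\|T_{s/2}\zeta-T_{t/2}\zeta\|^2\ge0.$$
Hence $t\mapsto\mu_t(a)$ is real and convex on $[0,\infty)$ for all $a\in P$, and so for all $a\in\overline P$.

**Density.** A convex function has a finite right derivative at each interior point. Since $\mu_t(a_{T_s\zeta})=f_\zeta(2s+t)$, we get $a_{T_s\zeta}\in D(\gamma)$ for $s>0$. Also $a_{T_s\zeta}\to a_\zeta$ as $s\downarrow0$. So $P\cap D(\gamma)$ is dense in $P$, whose span is dense in $B$.

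**Products.** Let $a,b\in\overline P\cap D(\gamma)$ have norm $1$, and put $w=2-a^*-b$. Expanding gives
$$6-2\operatorname{Re}(2a+2b-ab)=w^*w+(1-aa^*)+(1-b^*b)\ge0.$$
The functional $\mu_t$ is positive, contractive and real on $\overline P$. Hence $\mu_t(2a+2b-ab)\le3$, which by (2) says
$$\epsilon(ab)-\mu_t(ab)\le2\big(\epsilon(a)-\mu_t(a)\big)+2\big(\epsilon(b)-\mu_t(b)\big)=O(t).$$
The difference quotients at $0$ of the convex function $t\mapsto\mu_t(ab)$ are therefore bounded below. They decrease as $t\downarrow0$, so they converge, and $ab\in D(\gamma)$.

Finally, $P$, $\overline P$ and $D(\gamma)$ are all invariant under adjoints and $R$. ∎

## 4. Proof of Proposition C

### Step 1. Reduction to entire $T$

The set $\{T_\mu:\mu\ge0,\ \|\mu\|\le1\}$ is weak\* compact, since $\mu\mapsto T_\mu$ is an adjoint map. Each $C_n$ is closed, convex and invariant under $\nabla^{it}$. So the Gaussian averages of $T$ also preserve every $C_n$, and it suffices to treat them.

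Assume from now on that $T$ is entire, and put $b=\alpha_{i/4}(T)$. Then $b$ is entire and
$$\nabla^{1/4}b\eta=T\nabla^{1/4}\eta\qquad(\eta\in D(\nabla^{1/4})).\tag{3}$$
By the Lemma, it is enough to find a positive contractive $\mu$ with $\lambda(\mu)=b$.

### Step 2. A completely positive map on $C_0(\mathbb G)$

First we show that $j$ detects order. Recall that $xJ\Lambda(z)=JzJ\Lambda(x)$ for $x,z\in\mathfrak n$, and that $J\Lambda(z^*z)=\nabla^{1/2}\Lambda(z^*z)$. Hence, whenever $j(x)$ is defined,
$$\langle J\Lambda(z),xJ\Lambda(z)\rangle=\langle J\Lambda(z^*z),\Lambda(x)\rangle=\langle j(z^*z),j(x)\rangle.$$
Taking $0\le x\le1$ and passing to the closure gives $0\le\langle j(z^*z),\eta\rangle\le\|\Lambda(z)\|^2$ for all $\eta\in C_1$. The vectors $J\Lambda(z)$ are dense in $H$, and the same argument applies to $\mathrm{Tr}\otimes\varphi$. Therefore
$$j(x)\in C_n\ \Rightarrow\ 0\le x\le1,\qquad j(x)\in C_n-C_n\ \Rightarrow\ -1\le x\le1.\tag{4}$$

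By (F4), $\mathcal C=v(\mathcal I^\sharp)$ is a dense \*-subalgebra of $C_0(\mathbb G)$ contained in $\mathfrak n$. Write $b\omega=\omega(\,\cdot\,b)$, and define
$$\Phi:\mathcal C\to C_0(\mathbb G),\qquad\Phi(v(\omega))=v(b\omega).$$
For $\omega\in\mathcal I$ we have $(b\omega)(y^*)=\omega((b^*y)^*)=\langle\widehat\Lambda(y),b\xi(\omega)\rangle$. So $b\omega\in\mathcal I$ and $\xi(b\omega)=b\xi(\omega)$. By (F4) and (3),
$$j(\Phi(x))=Tj(x)\qquad(x\in\mathcal C).\tag{5}$$

Let $x\in\mathcal C$ be a self-adjoint contraction. Its positive and negative parts lie in $\mathfrak n$, because $x_\pm^2\le x^2$. Thus $j(x)\in C_1-C_1$, and (4) and (5) give $\|\Phi(x)\|\le1$. So $\Phi$ is bounded and extends to $C_0(\mathbb G)$.

If $y\in M_n(\mathcal C)$ is a contraction, then $j(y^*y)\in C_n$. By (4) and (5), $0\le(\mathrm{id}\otimes\Phi)(y^*y)\le1$. Such elements $y^*y$ are dense among the positive contractions of $M_n(C_0(\mathbb G))$. Hence $\Phi$ is completely positive and contractive. By continuity, $\Phi(v(\omega))=v(b\omega)$ for every $\omega\in N_*$.

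### Step 3. The key inequality

We claim that
$$|\omega(b)|^2\le(\omega\star\omega^\sharp)(b)\qquad(\omega\in L^1_\sharp).\tag{6}$$
By Gaussian averaging, we may assume that $\omega$ is entire.

By Stinespring's theorem, $\Phi=V^*\pi(\cdot)V$, where $\pi$ is a nondegenerate representation of $C_0(\mathbb G)$ on a Hilbert space $K$ and $V:H\to K$ is a contraction. Put $U=(\mathrm{id}\otimes\pi)(Y)\in N\,\overline\otimes\,\mathcal B(K)$. The definition of $\Phi$ reads
$$(1\otimes V^*)U(1\otimes V)=Y(b\otimes1).\tag{7}$$
Define
$$Z=(\omega\otimes\mathrm{id})\big(Y^*(1\otimes V^*)U\big):K\to H,\qquad c=(\omega\otimes\mathrm{id})\widehat\Delta(b).$$
By (7), $ZV=\omega(b)1$. The element $c$ is entire, because $\alpha_t(c)=(\omega\circ\alpha_{-t}\otimes\mathrm{id})\widehat\Delta(\alpha_t(b))$.

We now compute $ZZ^*$. Applying $\widehat\Delta\otimes\mathrm{id}$ to (7) gives
$$V_3^*U_{13}U_{23}V_3=Y_{13}Y_{23}\widehat\Delta(b)_{12}.$$
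Multiply on the left by $Y_{13}^*$ and apply $\omega$ to the first leg. The result is
$$(1\otimes Z)U(1\otimes V)=Y(c\otimes1).\tag{8}$$
Applying the antipode to the first leg turns this into
$$(1\otimes Z)U^*(1\otimes V)=(\kappa(c)\otimes1)Y^*.\tag{9}$$

To justify (9), let $\theta\in N_*$ be entire. By (F3), $(\theta\circ\kappa\otimes\mathrm{id})(Y)=(\theta\otimes\mathrm{id})(Y^*)$, and applying $\pi$ gives the same identity for $U$. The functional $\theta'=\theta(\kappa(c)\,\cdot\,)$ is also entire, and $(\theta\circ\kappa)(\,\cdot\,c)=\theta'\circ\kappa$. So slicing (8) by $\theta\circ\kappa$ gives exactly the slice of (9) by $\theta$. Entire functionals are dense, and (9) follows.

From (9),
$$ZZ^*=(\bar\omega\otimes\mathrm{id})\big((1\otimes Z)U^*(1\otimes V)Y\big)=\bar\omega(\kappa(c))\,1=(\omega\star\omega^\sharp)(b)\,1.$$
Thus (6) is the inequality $ZVV^*Z^*\le ZZ^*$.

### Step 4. The GNS construction

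Define a linear functional on $L^1_\sharp$ by $g(\omega)=\overline{\omega^\sharp(b)}$. Applying (6) to $\omega^\sharp$ gives
$$|g(\omega)|^2\le g(\omega^\sharp\star\omega).$$
Form the Hilbert space with inner product $\langle[\omega],[\theta]\rangle=g(\omega^\sharp\star\theta)$. As for any positive functional on a Banach \*-algebra, left multiplication defines a \*-representation $\rho$ by bounded operators on this space.

The inequality provides a vector $\eta$ with $\|\eta\|\le1$ and $g(\omega)=\langle\eta,[\omega]\rangle$. Since $\langle\rho(\omega)\eta,[\theta]\rangle=g(\omega^\sharp\star\theta)$, we have $\rho(\omega)\eta=[\omega]$. Hence $g(\omega)=\langle\eta,\rho(\omega)\eta\rangle$.

By (F3), $g=\mu\circ u$ for a positive contractive $\mu\in B^*$. In particular $g$ is hermitian, so $\omega(b)=g(\omega)=\mu(u(\omega))$ on the dense subspace $L^1_\sharp$ of $N_*$. Therefore $b=\lambda(\mu)$. ∎

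## 5. Proof of Theorem B

**The form.** For $\zeta\in D$, (1) and (2) show that $2\epsilon(a_\zeta)1-a_\zeta-R(a_\zeta)$ is a positive element of $\mathcal A\cap\ker\epsilon$. Applying $\gamma$ gives $Q(\zeta)\ge0$. By (II) and polarisation, $Q$ is a densely defined quadratic form.

The map $\zeta\mapsto a_\zeta$ is norm continuous. So if $\zeta_k\in D$ is $Q$-Cauchy and tends to $0$ in $H$, then (III) gives
$$Q(\zeta_k)\le\liminf_lQ(\zeta_k-\zeta_l)\longrightarrow0\qquad(k\to\infty).$$
Thus $Q$ is closable. Write its closure as $\overline Q=\|L^{1/2}\cdot\|^2$, where $L\ge0$ is self-adjoint, and put $\overline Q=\infty$ off $D(L^{1/2})$.

For every unitary $w\in N'$ we have $a_{w\zeta}=a_\zeta$. So $w$ preserves $D$ and $Q$, and hence commutes with $L$. It follows that $e^{-tL}\in N$.

**Invariance of $C_n$.** By (IV) and lower semicontinuity of $\overline Q$, we have $\overline Q(p_n\xi)\le Q(\xi)$ for $\xi\in M_n(D)$. Fix $s>0$ and $\zeta\in C_n$. Put
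$$\eta=(1+sL)^{-1}\zeta,\qquad E(\xi)=\|\xi-\zeta\|^2+s\overline Q(\xi).$$
Completing the square gives
$$E(\xi)-E(\eta)=\|\xi-\eta\|^2+s\overline Q(\xi-\eta).$$
The map $p_n$ is $1$-Lipschitz and fixes $\zeta$, so $E(p_n\xi)\le E(\xi)$ for $\xi\in M_n(D)$. Consequently
$$\|p_n\xi-\eta\|^2\le\|\xi-\eta\|^2+s\overline Q(\xi-\eta).$$
The right side can be made arbitrarily small, since $D$ is a core for $\overline Q$. Hence $\eta\in C_n$. Therefore $e^{-tL}$, the strong limit of $(1+tL/k)^{-k}$, preserves $C_n$.

**The semigroup.** Proposition C gives positive contractive functionals $\mu_t$ with $T_{\mu_t}=e^{-tL}$. By the Lemma and injectivity of $\mu\mapsto T_\mu$, we have $\mu_0=\epsilon$, $\mu_{s+t}=\mu_s\star\mu_t$ and $\mu_t\circ R=\mu_t$. As $t\downarrow0$, the bounded family $\mu_t$ converges to $\epsilon$ on the dense subspace $\{a_\omega:\omega\in N_*\}$, and hence weak\*. So $(\mu_t)$ is a symmetric semigroup.

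Let $\gamma'$ be its generating functional. By the spectral theorem,
$$\frac{\epsilon(a_\zeta)-\mu_t(a_\zeta)}t=\Big\langle\zeta,\frac{1-e^{-tL}}t\,\zeta\Big\rangle\ \nearrow\ \|L^{1/2}\zeta\|^2\in[0,\infty]\qquad(t\downarrow0)\tag{10}$$
for every $\zeta\in H$. Thus $\gamma'$ extends $\gamma|_{P\cap\mathcal A}$.

By (I), the set $P\cap\mathcal A$ spans $\mathcal A\cap B$. This is immediate if $B$ is not unital. If $B$ is unital, then $\widehat{\mathbb G}$ is discrete and its counit $\hat\epsilon\in N_*^+$ is the unit of $N_*$, so $1=a_{\hat\epsilon}\in P$. Hence $\gamma'$ extends $\gamma|_{\mathcal A\cap B}$.

**Uniqueness.** Assume (III.a), and let $\overline Q(\zeta)<\infty$. Choose $\zeta_k\in D$ converging to $\zeta$ in the form norm. Applying (III.a) to $a_{\zeta_k}\to a_\zeta$ gives $\zeta\in D$. So $Q$ is closed, and (10) gives $P\cap D(\gamma')=P\cap\mathcal A$.

Let $(\nu_t)$ be another symmetric semigroup with the required properties. By Section 2, $T_{\nu_t}=e^{-tL'}$ for a self-adjoint $L'\ge0$. Formula (10) for $(\nu_t)$ shows that the form of $L'$ has domain $D$ and equals $Q$ there. Hence $L'=L$, and $\nu_t=\mu_t$ for all $t$. ∎

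## References

[Br] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[Da] M. Daws, Completely positive multipliers of quantum groups, *Internat. J. Math.* 23 (2012), 1250132.

[DH] J. De Cannière and U. Haagerup, Multipliers of the Fourier algebras of some simple Lie groups and their discrete subgroups, *Amer. J. Math.* 107 (1985), 455–500.

[GL] S. Goldstein and J. M. Lindsay, Markov semigroups KMS-symmetric for a weight, *Math. Ann.* 313 (1999), 39–67.

[JNR] M. Junge, M. Neufang and Z.-J. Ruan, A representation theorem for locally compact quantum groups, *Internat. J. Math.* 20 (2009), 377–400.

[Ku] J. Kustermans, Locally compact quantum groups in the universal setting, *Internat. J. Math.* 12 (2001), 289–338.

[KV1] J. Kustermans and S. Vaes, Locally compact quantum groups, *Ann. Sci. École Norm. Sup.* 33 (2000), 837–934.

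[KV2] J. Kustermans and S. Vaes, Locally compact quantum groups in the von Neumann algebraic setting, *Math. Scand.* 92 (2003), 68–92.

[LS] J. M. Lindsay and A. Skalski, Convolution semigroups of states, *Math. Z.* 267 (2011), 325–339.

[Ou] E. M. Ouhabaz, Invariance of closed convex sets and domination criteria for semigroups, *Potential Anal.* 5 (1996), 611–625.

[Sc] M. Schürmann, *White Noise on Bialgebras*, Lecture Notes in Math. 1544, Springer, 1993.

[SV1] A. Skalski and A. Viselter, Convolution semigroups on locally compact quantum groups and noncommutative Dirichlet forms, *J. Math. Pures Appl.* 124 (2019), 59–105.

[SV2] A. Skalski and A. Viselter, Generating functionals for locally compact quantum groups, arXiv:1901.07477.

[Ta] M. Takesaki, *Theory of Operator Algebras II*, Springer, 2003.

[Wi] M. Wirth, The differential structure of generators of GNS-symmetric quantum Markov semigroups, arXiv:2207.09247.
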